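\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Coll}{{\rm Coll}}
\newcommand{\lev}{{\rm Lev}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Strong Tree Property at $\aleph_{\omega+1}$]{A Short Proof of the Strong Tree Property at $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fontanella showed that the strong tree property can hold at $\aleph_{\omega+1}$, starting from infinitely many supercompact cardinals. We give a short proof of her theorem, in which one lemma on elementary submodels, applied twice, replaces the systems and the branch preservation theorems. Moreover, no new $\aleph_1$ has to be selected: it is enough to force with the product of L\'evy collapses that turns the supercompact cardinals, once made indestructible, into $\aleph_2,\aleph_3,\dots$
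\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\kappa$ has the tree property if there are no $\kappa$-Aronszajn trees. The strong tree property asks for cofinal branches through more general objects, the $(\kappa,\lambda)$-trees, whose levels are indexed by $[\lambda]^{<\kappa}$ (see \S\ref{sec:def}). It is to strong compactness what the tree property is to weak compactness.

\medskip

\noindent{\bf Theorem:} (Jech \cite{Jech73} 1973; see also Weiss \cite{Weiss}) For inaccessible cardinals, the strong tree property is equivalent to strong compactness.

\medskip

Both properties can also hold at small cardinals. For $\aleph_{\omega+1}$, the main results are the following.

\begin{enumerate}
\item (Magidor and Shelah \cite{MS} 1996) The tree property at $\aleph_{\omega+1}$ is consistent, relative to a hypothesis at the level of huge cardinals.
\item (Sinapova \cite{Sinapova} 2012) Infinitely many supercompact cardinals suffice.
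\item (Neeman \cite{Neeman} 2014) The forcing can be taken to be $\Coll(\omega,\mu)$ times a product of L\'evy collapses, for a suitable singular cardinal $\mu$.
\item (Fontanella \cite{Fontanella} 2014) For a suitable $\mu$, Neeman's forcing gives the strong tree property at $\aleph_{\omega+1}$.
\item (Hachtman and Sinapova \cite{HS} 2020, Adkisson \cite{Adk24} 2024) A variant of this forcing gives the super tree property, and both results extend to a general class of forcings.
\end{enumerate}

The purpose of this paper is to give a simpler proof of Fontanella's theorem.

\medskip

\noindent{\bf Theorem:} The strong tree property at $\aleph_{\omega+1}$ is consistent with ZFC, relative to the existence of infinitely many supercompact cardinals.

\medskip

Let $\nu$ be the supremum of the supercompact cardinals. The proofs of (3)--(5) assume that every $\mu$ fails, and combine the names for all the counterexamples. A first embedding, for which $\nu$ itself is a candidate for $\mu$, makes the resulting system narrow; this step uses a $\nu^+$-closed collapse. A second embedding produces branches in a generic extension, and a preservation theorem brings one of them back. The shortest earlier route that we know is the one found in \cite[\S4]{Adk25} and \cite{Adk26}. One collapses $\lambda$ to $\nu^+$ and applies Neeman's theorem, whose preservation step has a short proof by mutual genericity \cite[\S2.3]{CHMNSU}. One then removes the collapse by a second preservation theorem, and stabilizes $\mu$ as $\lambda$ varies.

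We keep the two embeddings, but work directly with a tree in the final model. There is no choice of $\mu$, no auxiliary collapse, no system of names and no splitting argument. Each embedding produces sets of levels in a generic extension, and the same short lemma (Lemma \ref{bounding}) recovers what we need of them in the ground model. For the first embedding the lemma requires only countable closure, which is why $\mu$ disappears. We obtain the following form of the theorem, which we have not found in the literature even for the usual tree property.

\medskip

\noindent{\bf Theorem:} Let $\kappa_0=\aleph_1$, and let $\kappa_1<\kappa_2<\cdots$ be indestructibly supercompact. Then $\prod_{n<\omega}\Coll(\kappa_n,<\kappa_{n+1})$ forces the strong tree property at $\aleph_{\omega+1}$.

\medskip

The same argument shows that the forcing used in \cite{Fontanella} works for \emph{every} $\mu$ (Corollary \ref{everymu}).

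The division into two steps is due to Magidor and Shelah, and we take from Neeman the product of collapses with its generic embeddings. Our first use of Lemma \ref{bounding} is related to \cite[Theorem 2.1]{MS}, by which countably closed forcing adds no branch to a $\nu^+$-tree when $\cf(\nu)=\omega$. Our second use does the work of the preservation theorems of \cite{Sinapova,Neeman,Fontanella,LH17,LH23}. The idea of meeting dense subsets of $\Q\cap N$ that need not belong to the model $N$ comes from Mitchell's strongly generic conditions \cite{Mitchell}.

\section{Preliminaries and Notation}

We write $q\leq p$ when $q$ extends $p$. A poset is \emph{$\tau$-closed} if decreasing sequences of length less than $\tau$ have lower bounds. It is \emph{$\tau$-distributive} if any intersection of fewer than $\tau$ dense open sets is dense.

For $\tau$ regular, $\Coll(\tau,<\delta)$ consists of the functions $p$ of size less than $\tau$ with domain included in $(\delta\setminus\{0\})\times\tau$ and $p(\alpha,\xi)<\alpha$. It is $\tau$-directed closed. If $\delta>\tau$ is inaccessible, it is a $\delta$-c.c.\ subset of $V_\delta$ and forces $\delta=\tau^+$. Products of collapses have full support.

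A supercompact cardinal $\kappa$ is \emph{indestructible} if it stays supercompact after every $\kappa$-directed closed forcing. We use four standard facts.

\begin{lemma}\label{laver} (Laver \cite{Laver}; see \cite{Apter} for several cardinals at once) Given an increasing $\omega$-sequence of supercompact cardinals, there is a forcing extension in which all of them are indestructibly supercompact.
\end{lemma}

\begin{lemma}\label{silver} (Silver; see \cite{Cummings}) Let $j:V\to M$ be elementary, let $K$ be $\K$-generic over $V$, and let $K^*\supseteq j[K]$ be $j(\K)$-generic over $M$. Then $j$ extends to an elementary embedding of $V[K]$ into $M[K^*]$.
\end{lemma}

\begin{lemma}\label{easton} (Easton; see \cite{Cummings}) Let $\tau$ be regular and uncountable. A $\tau$-closed poset is $\tau$-distributive in every $\tau$-c.c.\ extension.
\end{lemma}

\begin{lemma}\label{models} (See \cite[Chapter III, \S2]{Shelah}) Let $\K$ be a poset and $\chi$ a large regular cardinal. Suppose that $N\prec H_\chi$, $\K\in N$ and $\K\subseteq N$. If $K$ is $\K$-generic, then $N[K]\prec H_\chi^{V[K]}$ and $N[K]\cap V=N$.
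\end{lemma}

\section{The Strong Tree Property}\label{sec:def}

\begin{definition} Let $\kappa$ be regular and $\lambda\geq\kappa$. A \emph{$(\kappa,\lambda)$-tree} is a set $F$ of functions $f:X\to 2$, with $X\in[\lambda]^{<\kappa}$, which is closed under restrictions and whose levels
$$\lev_X(F):=\{f\in F;\ {\rm dom}(f)=X\}\qquad (X\in[\lambda]^{<\kappa})$$
are nonempty and of size less than $\kappa$. A \emph{cofinal branch} is a function $b:\lambda\to 2$ such that $b\restr X\in F$ for all $X\in[\lambda]^{<\kappa}$. The cardinal $\kappa$ has the \emph{strong tree property} if, for all $\lambda\geq\kappa$, all $(\kappa,\lambda)$-trees have cofinal branches.
\end{definition}

We only consider the case $\kappa=\nu^+$, and we write $P$ for $[\lambda]^{\leq\nu}$. A set $D\subseteq P$ is \emph{cofinal} if every member of $P$ is included in a member of $D$. Since $P$ is closed under unions of size $\nu$, whenever a cofinal set is covered by at most $\nu$ subsets of $P$, one of them is cofinal. Given a $(\nu^+,\lambda)$-tree $F$, we enumerate its levels, with repetitions allowed:
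$$\lev_X(F)=\{f^X_\zeta;\ \zeta<\nu\}.$$

\begin{lemma}\label{union} Let $E\subseteq P$ be cofinal and $\zeta<\nu$. If the functions $f^X_\zeta$, for $X\in E$, are pairwise compatible, then their union is a cofinal branch.
\end{lemma}

\begin{proof} The union is a function on $\lambda$. Its restriction to any member of $P$ is a restriction of some $f^X_\zeta$, so it lies in $F$.
\end{proof}

\section{The Strong Tree Property at Successors of Singular Cardinals}

The two steps are easiest to see when the large cardinals have not been collapsed. We recall the argument, which is Fontanella's adaptation of the one by Magidor and Shelah. It is not used later.

\begin{theorem} (Fontanella \cite{Fontanella}) The strong tree property holds at $\nu^+$ whenever $\nu$ is singular and is a limit of strongly compact cardinals.
\end{theorem}

\begin{proof} Fix a $(\nu^+,\lambda)$-tree and an increasing sequence $\langle\kappa_\alpha\rangle_{\alpha<\cf(\nu)}$ of strongly compact cardinals, cofinal in $\nu$, with $\kappa_0>\cf(\nu)$. If $D\subseteq P$ is cofinal, the sets $\{Y\in D;\ X\subseteq Y\}$, for $X\in P$, generate a $\nu^+$-complete filter. Extend it to a $\kappa_\alpha$-complete ultrafilter $U(D,\alpha)$.

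For each $X\in P$ there is $\alpha$ such that $f^Z_0\restr X\in\{f^X_\zeta;\ \zeta<\kappa_\alpha\}$ for $U(P,0)$-almost all $Z$. One $\alpha$ serves all $X$ in a cofinal set $D$. If $X\subseteq Y$ are in $D$, then by restricting a suitable $f^Z_0$ we find $\zeta,\eta<\kappa_\alpha$ with $f^X_\zeta\subseteq f^Y_\eta$.

So for each $X\in D$ there is a pair $(\zeta,\eta)$ of ordinals below $\kappa_\alpha$ such that $f^X_\zeta\subseteq f^Y_\eta$ for $U(D,\alpha+1)$-almost all $Y$. One pair serves all $X$ in a cofinal set $E$. Any two of the functions $f^X_\zeta$, for $X\in E$, have a common extension, and Lemma \ref{union} applies.
\end{proof}

\section{Bounds}

Once the large cardinals are collapsed, sets like $D$ and $E$ above are found at first only in generic extensions. In this section we show what can be recovered from them. Throughout, $\nu$ is an infinite cardinal, $\lambda\geq\nu^+$, and $P$ is the set $[\lambda]^{\leq\nu}$ of the ground model.

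\begin{definition} Let $R$ be a binary relation on $P$, let $A,C\subseteq P$ and let $Y\in P$.
\begin{enumerate}
\item $Y$ is an \emph{$R$-bound} for $A$ if $X\mathrel{R}Y$ for every $X\in A$.
\item $C$ \emph{$R$-captures} $Y$ if $Y$ is included in some member of $C$, and $Y$ is an $R$-bound for $\{X\in C;\ X\subseteq Y\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{bounding} (Bounding Lemma) Let $D\subseteq P$ be cofinal, let $\langle R_i\rangle_{i\in I}$ be binary relations on $P$, let $\Q$ be a poset, and let $\langle\dot C_i\rangle_{i\in I}$ be $\Q$-names for subsets of $P$. Let $\chi$ be a large regular cardinal, and let $N\prec H_\chi$ contain $P$ and all these objects. Put $\sigma:=|N|$, and assume that $|I|\leq\sigma\leq\nu$ and $\sigma+1\subseteq N$. Suppose that:
\begin{enumerate}
\item[(a)] $\Q$ forces that every $Y\in D$ is $R_i$-captured by $\dot C_i$ for some $i\in I$;
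\item[(b)] for any dense open subsets $\langle O_i\rangle_{i\in I}$ of the poset $\Q\cap N$, some condition of $\Q$ extends a member of each $O_i$.
\end{enumerate}
Then there are $i\in I$ and a cofinal $E\subseteq P$ such that every subset of $E$ of size at most $\sigma$ has an $R_i$-bound.
\end{lemma}

\begin{proof} Every member of $N$ of size at most $\sigma$ is a subset of $N$; in particular $I\subseteq N$. Since $|N|\leq\nu$, we can fix $Y\in D$ that includes every member of $P\cap N$. The sets
$$O_i:=\{q\in\Q\cap N;\ q\force\text{``$\dot C_i$ does not $R_i$-capture $Y$''}\}$$
are open in $\Q\cap N$, and by (a) and (b) they cannot all be dense. Fix $i\in I$ and $q\in\Q\cap N$ with no extension in $O_i$, and let
$$E:=\{X\in P;\ \exists q'\leq q\ (q'\force X\in\dot C_i)\}.$$
Then $E\in N$.

The set $E$ is cofinal. Otherwise, by elementarity, some $X\in P\cap N$ is included in no member of $E$, and then the same is true of $Y$. As $q\force\dot C_i\subseteq E$, this would put $q$ in $O_i$.

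Next, $Y$ is an $R_i$-bound for $E\cap N$. Indeed, if $X\in E\cap N$, then some $q'\leq q$ in $N$ forces $X\in\dot C_i$. As $X\subseteq Y$, a failure of $X\mathrel{R_i}Y$ would put $q'$ in $O_i$.

Finally, if some $A\subseteq E$ of size at most $\sigma$ had no $R_i$-bound, there would be such an $A$ in $N$. But then $A\subseteq E\cap N$, and $Y$ is an $R_i$-bound for $A$.
\end{proof}

The sets in (b) need not belong to $N$. We will use two cases in which (b) holds.
\begin{enumerate}
\item $I=\omega$ and $\Q$ is $\aleph_1$-closed. Choose a decreasing sequence of conditions $q_k\in O_k$, and take a lower bound in $\Q$. This works for any $N$.
\item $\Q\cap N$ is $|I|^+$-distributive. Take a condition in $\bigcap_{i\in I}O_i$.
\end{enumerate}

\section{The Strong Tree Property at $\aleph_{\omega+1}$}

By Lemma \ref{laver}, Fontanella's consistency theorem follows from the case $\kappa_0=\aleph_1$ of the next result.

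\begin{theorem}\label{main} Let $\langle\kappa_n\rangle_{n<\omega}$ be an increasing sequence of regular uncountable cardinals with supremum $\nu$, where $\kappa_n$ is indestructibly supercompact for $n\geq 1$. Then
$$\C:=\prod_{n<\omega}\Coll(\kappa_n,<\kappa_{n+1})$$
forces that $\nu=\kappa_0^{+\omega}$ and that $\nu^+$ has the strong tree property.
\end{theorem}

\begin{proof} Write $\C_n$ for $\Coll(\kappa_n,<\kappa_{n+1})$. Let $H=\prod_n H_n$ be $\C$-generic and let $W:=V[H]$. For each $m$, the product $\prod_{k\geq m}\C_k$ is $\kappa_m$-directed closed, and in the extension by it the product $\prod_{k<m}\C_k$ is $\kappa_m$-c.c. (For $m\geq1$ the latter is the product of $\C_{m-1}$ with a poset of size less than $\kappa_m$, and $\kappa_m$ is still inaccessible.) Thus in $W$ every $\kappa_m$ is regular and $\kappa_{m+1}=\kappa_m^+$.

We work in $W$. Fix $\lambda\geq\nu^+$ and let $P:=[\lambda]^{\leq\nu}$. We begin with the usual generic embeddings.

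\begin{lemma}\label{embeddings} For every $m<\omega$ there is a poset $\Q$ with the following properties.
\begin{enumerate}
\item In every extension of $W$ by $\Q$ there is an elementary embedding $j:W\to M$ with critical point $\kappa_{m+1}$, such that $j[P]$ belongs to $M$ and has size less than $j(\nu)$ there.
\item If $m=0$, then $\Q$ is $\kappa_0$-closed.
\item For all large regular $\chi$ and all $a\in H_\chi$, there is $N\prec H_\chi$ of size $\kappa_{m+1}$ such that $a,\Q\in N$, $\kappa_{m+1}+1\subseteq N$, and $\Q\cap N$ is $\kappa_m$-distributive.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\delta:=\kappa_{m+1}$ and $V':=V[\prod_{k>m}H_k]$. Then $W=V'[K]$, where $K$ is generic for $\K:=\prod_{k\leq m}\C_k$. Fix in $W$ a bijection $e$ from a cardinal $\gamma$ onto $P$. By indestructibility, there is in $V'$ an embedding $j:V'\to M'$ with critical point $\delta$, such that $j(\delta)>\gamma$ and $M'$ is closed under $\gamma$-sequences. We have $j(\K)\cong\K\times\Q$, where $\Q$ consists of the conditions of $\Coll(\kappa_m,<j(\delta))$ with domain included in $[\delta,j(\delta))\times\kappa_m$.

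Let $G$ be $\Q$-generic over $W$. Since $j$ fixes each condition of $\K$, Lemma \ref{silver} extends it to $j:W\to M:=M'[K\times G]$. The set $j[P]$ is the image of $j[\gamma]\in M'$ under $j(e)$. It therefore belongs to $M$, where its size is at most $\gamma<j(\nu)$. This proves (1).

The poset $\Q$ is $\kappa_m$-closed in $V'$, and hence in $V'[H_m]$. For $m=0$ this model is $W$, which proves (2).

For (3), choose in $V'$ a model $N'\prec H_\chi^{V'}$ of size $\delta$ that is closed under sequences of length less than $\kappa_m$, includes $\delta+1$ and $\K$, and contains $\K$, $\Q$ and a name for $a$. This is possible because $\delta$ is inaccessible in $V'$. Let $N:=N'[K]$. By Lemma \ref{models}, $N\prec H_\chi^W$ and $\Q\cap N=\Q\cap N'$. This poset is $\kappa_m$-closed in $V'$, and hence in $V'[H_m]$. Since $W$ is a $\kappa_m$-c.c.\ extension of $V'[H_m]$, Lemma \ref{easton} applies.
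\end{proof}

Let $F$ be a $(\nu^+,\lambda)$-tree, with levels $\{f^X_\zeta;\ \zeta<\nu\}$. We write $f$ for the map $(X,\zeta)\mapsto f^X_\zeta$. For $k<\omega$, define a relation on $P$ by
$$X\mathrel{S_k}Y\iff f^X_\zeta\subseteq f^Y_\eta\ \text{ for some }\zeta,\eta<\kappa_k.$$

\begin{lemma}\label{first} There are $n<\omega$ and a cofinal $D\subseteq P$ such that every subset of $D$ of size at most $\nu$ has an $S_n$-bound.
\end{lemma}

\begin{proof} Take $\Q$ from Lemma \ref{embeddings} with $m=0$, and work in an extension by $\Q$, with the embedding $j:W\to M$. The set $Z:=\bigcup j[P]$ has size at most $j(\nu)$ in $M$, so $Z\in j(P)$. Let $h:=j(f)^Z_0$. For $X\in P$, the node $h\restr j(X)$ equals $j(f)^{j(X)}_\zeta$ for some $\zeta<j(\nu)$. Since $j(\nu)=\sup_k j(\kappa_k)$, we can choose $c(X)<\omega$ with $\zeta<j(\kappa_{c(X)})$.

If $X\subseteq Y$ and $k\geq c(X),c(Y)$, then the nodes $h\restr j(X)\subseteq h\restr j(Y)$ witness $j(X)\mathrel{j(S_k)}j(Y)$. By elementarity, $X\mathrel{S_k}Y$.

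As $\Q$ adds no countable sequences, $P$ is still closed under countable unions. So $C:=\{X\in P;\ c(X)=l\}$ is cofinal for some $l<\omega$. By the previous paragraph, every $Y\in P$ is $S_k$-captured by $C$, where $k=\max(l,c(Y))$.

Back in $W$, let $\dot C$ be a name for a set with this last property. Apply the Bounding Lemma to the cofinal set $P$, with $I=\omega$, $R_k=S_k$ and $\dot C_k=\dot C$, and with a model $N$ of size $\nu$ that includes $\nu+1$. Hypothesis (b) holds because $\Q$ is $\aleph_1$-closed.
\end{proof}

Fix such $n$ and $D$.

\begin{lemma}\label{second} There are $\zeta<\kappa_n$ and a cofinal $E\subseteq P$ such that the functions $f^X_\zeta$, for $X\in E$, are pairwise compatible.
\end{lemma}

\begin{proof} Take $\Q$ from Lemma \ref{embeddings} with $m=n+1$, and work in an extension by $\Q$, with the embedding $j:W\to M$. The set $j[D]=j(D)\cap j[P]$ belongs to $M$ and has size less than $j(\nu)$ there. By Lemma \ref{first} and elementarity, it has a $j(S_n)$-bound $Z$. Since $j$ fixes all ordinals up to $\kappa_n$, this means that $D$ is covered by the sets
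$$C_{\zeta,\eta}:=\{X\in D;\ j(f^X_\zeta)\subseteq j(f)^Z_\eta\}\qquad(\zeta,\eta<\kappa_n).$$
Define in $W$
$$X\mathrel{R_{\zeta,\eta}}Y\iff f^X_\zeta\subseteq f^Y_\zeta.$$
If $X\subseteq Y$ are both in $C_{\zeta,\eta}$, then $j(f^X_\zeta)$ and $j(f^Y_\zeta)$ are restrictions of the same function. Hence $j(f^X_\zeta)\subseteq j(f^Y_\zeta)$, and so $X\mathrel{R_{\zeta,\eta}}Y$. Thus $C_{\zeta,\eta}$ $R_{\zeta,\eta}$-captures each of its own members.

Back in $W$, apply the Bounding Lemma to $D$, with $I=\kappa_n\times\kappa_n$, with names for these sets, and with a model $N$ given by Lemma \ref{embeddings}(3). Hypothesis (b) holds because $\Q\cap N$ is $\kappa_{n+1}$-distributive. We get a pair $(\zeta,\eta)$ and a cofinal set $E$ such that any two sets $X,X'\in E$ have a common $R_{\zeta,\eta}$-bound $Y$. Then $f^Y_\zeta$ extends both $f^X_\zeta$ and $f^{X'}_\zeta$.
\end{proof}

By Lemma \ref{union}, $F$ has a cofinal branch, and Theorem \ref{main} is proved.
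\end{proof}

The forcing in \cite{Fontanella} has one more factor, $\Coll(\omega,\mu)$. To cover it, we run the same argument with names.

\begin{theorem}\label{small} Under the hypotheses of Theorem \ref{main}, let $\A$ be any poset of size less than $\kappa_0$. Then $\A\times\C$ forces the strong tree property at $\nu^+$.
\end{theorem}

\begin{proof} Work in $W$, and suppose that some condition of $\A$ forces that $\dot F$ is a $(\nu^+,\lambda)$-tree without cofinal branches. We may assume that it is the trivial condition, and that the underlying set of $\A$ is an ordinal below $\kappa_0$. The embeddings of Lemma \ref{embeddings} then fix $\A$ and its elements. Since $\A$ is small, it preserves $\nu^+$, and $P$ is cofinal in the set $[\lambda]^{\leq\nu}$ of the extension. For $X\in P$, let $\langle\dot f^X_\zeta\rangle_{\zeta<\nu}$ be names that enumerate level $X$. Let $X\mathrel{S_k}Y$ now mean that $p\force\dot f^X_\zeta\subseteq\dot f^Y_\eta$ for some $p\in\A$ and $\zeta,\eta<\kappa_k$.

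We first check Lemma \ref{first} for these relations. With $j$ and $Z$ as in its proof, let $C(p,k)$ be the set of $X\in P$ for which there is $\zeta<j(\kappa_k)$ such that, in $M$,
$$p\force j(\dot f)^{j(X)}_\zeta\subseteq j(\dot f)^Z_0.$$
For all $p\in\A$ and $Y\in P$, there are $p'\leq p$ and $k$ with $Y\in C(p',k)$. In particular these sets cover $P$. There are fewer than $\kappa_0$ of them and $\Q$ is $\kappa_0$-closed, so one of them, say $C=C(p,l)$, is cofinal. Given $Y\in P$, choose $p'\leq p$ and $k\geq l$ with $Y\in C(p',k)$. If $X\in C$ and $X\subseteq Y$, then $X\in C(p',k)$ as well, so $p'$ witnesses $j(X)\mathrel{j(S_k)}j(Y)$. Hence $C$ $S_k$-captures $Y$, and the Bounding Lemma gives $n$ and $D$ as before.

Next take $j$ and $Z$ as in the proof of Lemma \ref{second}, and let $I:=\A\times\kappa_n\times\kappa_n$, a set of size $\kappa_n$. For $i=(p,\zeta,\eta)\in I$, define
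$$C_i:=\{X\in D;\ p\force j(\dot f^X_\zeta)\subseteq j(\dot f)^Z_\eta\text{ in }M\},$$
and let $X\mathrel{R_i}Y$ mean that $p\force\dot f^X_\zeta\subseteq\dot f^Y_\zeta$ in $W$. Again the sets $C_i$ cover $D$, and $C_i$ $R_i$-captures each of its members. The Bounding Lemma, with a model from Lemma \ref{embeddings}(3), gives $i=(p,\zeta,\eta)$ and a cofinal set $E$ in which any two members have a common $R_i$-bound. So $p$ forces that the functions $\dot f^X_\zeta$, for $X\in E$, are pairwise compatible. By Lemma \ref{union}, $p$ forces that $\dot F$ has a cofinal branch, a contradiction.
\end{proof}

\begin{coroll}\label{everymu} Let $\langle\delta_n\rangle_{n<\omega}$ be increasing, with each $\delta_n$ indestructibly supercompact. For every infinite cardinal $\mu<\delta_0$, the poset
$$\Coll(\omega,\mu)\times\Coll(\mu^+,<\delta_0)\times\prod_{n<\omega}\Coll(\delta_n,<\delta_{n+1})$$
forces the strong tree property at $\aleph_{\omega+1}$.
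\end{coroll}

\begin{proof} Apply Theorem \ref{small} with $\kappa_0=\mu^+$, $\kappa_{n+1}=\delta_n$ and $\A=\Coll(\omega,\mu)$. In the extension $\kappa_0=\aleph_1$, so $\nu=\aleph_\omega$.
\end{proof}

This contains \cite[Theorem 6.1]{Fontanella}, which asserts that some strong limit $\mu$ of cofinality $\omega$ works.

\section{Conclusions}

The strong tree property at $\aleph_{\omega+1}$ follows from two generic embeddings and two applications of the Bounding Lemma. The proof of Theorem \ref{main} uses the collapses only through the cardinal structure of $W$ and Lemma \ref{embeddings}, so it applies to any model with these two features.

The Bounding Lemma produces cofinal sets, while the super tree property requires a branch that agrees with a prescribed choice of nodes on a stationary set. The proofs of that property in \cite{HS,Adk24} still select the new $\aleph_1$. We do not know whether the super tree property holds at $\aleph_{\omega+1}$ in the model of Theorem \ref{main} with $\kappa_0=\aleph_1$.

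\end{document}
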